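\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\nin}{\noindent}
\DeclareMathOperator{\Ad}{Ad}
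\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Elliptic domains and global hyperbolicity in Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a connected Lie group $G$ with the biinvariant causal structure
given by a pointed generating invariant cone. We prove that the whole set
$G^{se}$ of stably elliptic elements is globally hyperbolic, unless the cone
contains a central ray generating a relatively compact subgroup. In that case
no component of $G^{se}$ is globally hyperbolic. Global hyperbolicity was
known for the basic component in simple hermitian groups.

We also prove a converse. For semisimple groups, and for simply connected
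reductive groups, $G^{se}$ is the largest conjugation invariant globally
hyperbolic open subset, and its components are maximal among all connected
globally hyperbolic open subsets. In an arbitrary simply connected group, an
element has a conjugation invariant globally hyperbolic neighborhood if and
only if it is stably elliptic modulo the radical. A main tool is that every
element with a compactly embedded fixed point algebra is elliptic, which solves
a problem of Hedicke and Neeb.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $W$ be a pointed generating closed convex cone in the Lie algebra $\g$ of a
connected Lie group $G$, and assume that $\Ad(G)W=W$. The cone field
$(g.W)_{g\in G}$ is then a biinvariant causal structure on $G$. An open subset
of $G$ is {\it globally hyperbolic} if it contains no closed causal curves and
its causal intervals are compact. We relate this property to ellipticity. An
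element $g$ is {\it elliptic} if the group $\Ad(g)^\Z$ is relatively compact in
$\Aut(\g)$. The interior $G^{se}$ of the set $G^e$ of these elements consists
of the {\it stably elliptic} elements, and its connected components are the
{\it elliptic domains}. For $G=\Sp_{2n}(\R)$, the stably elliptic elements are
the strongly stable matrices of Krein theory, and there are $2^n$ elliptic
domains (\cite{GL58,YS75}).

Answering a question from \cite{ABP22}, Hedicke \cite{He22} proved that one of
these $2^n$ domains, the positively elliptic region, is globally hyperbolic.
Hedicke and Neeb \cite[Thm.~6.1]{HeN26} extended this to the corresponding
{\it basic} domain $G^{se}(0)$ of a simple hermitian group with its maximal
invariant cone. To our knowledge, this is the most general result so far. Its
proof uses that the exponential function is a diffeomorphism onto $G^{se}(0)$.
It does not cover the domains that are not central translates of $G^{se}(0)$.

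We treat all elliptic domains, all groups and all cones.
Theorem~\ref{thm:gh} asserts that $G^{se}$ is globally hyperbolic if and only if
\begin{equation}\tag{C}\label{C}
\exp(\R x)\ \text{ is not relatively compact for any non-zero }\
x\in W\cap\fz(\g).
\end{equation}
This condition holds whenever $G$ is semisimple or simply connected. We then
show that global hyperbolicity characterizes $G^{se}$
(Theorems~\ref{thm:largest} and~\ref{thm:max}):

\begin{quote}\it
If $G$ is reductive and satisfies \eqref{C}, then $G^{se}$ is the largest
conjugation invariant globally hyperbolic open subset of $G$. No elliptic
domain is properly contained in a connected globally hyperbolic open subset,
invariant or not.
\end{quote}

\nin The converse assertions appear to be new even for $\Sp_{2n}(\R)$. They fail
for general groups (Example~\ref{ex:osc}), and Theorem~\ref{thm:nbhd} gives the
correct general statement: in a simply connected group, the union of the
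conjugation invariant globally hyperbolic open subsets is the preimage of
$(G/\Rad(G))^{se}$.

The paper is organized as follows. In \cite[\S 2.2]{HeN26} it is shown that an
{\it elliptic} element $g$ is stably elliptic if and only if $\Fix(\Ad(g))$ is
compactly embedded, and removing the ellipticity assumption is posed as a
problem. We solve it in Section~\ref{sec:2} (Theorem~\ref{thm:char}).
Section~\ref{sec:3} collects what we need on cones and causal curves.

In Section~\ref{sec:4} we prove Theorem~\ref{thm:gh}. Our time function extends
those of \cite{He22,HeN26}, whose form is credited in \cite{He22} to Minguzzi.
Its monotonicity is a version of Krein's theorem on the motion of Floquet
multipliers (see \cite{YS75}, where the related directional properties of
stability domains are also studied). The new step is an estimate showing that
this function controls the length of causal curves on all of $G^{se}$. We also
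show that causally related points of $G^{se}$ are joined by a translate of a
one-parameter group.

Section~\ref{sec:5} contains the converse results. It starts from an idea in
\cite[\S 5.1]{HeN26}: the centralizer of the endpoint acts on a compact order
interval. We localize this argument and combine it with a trace estimate.
Section~\ref{sec:6} deals with non-reductive groups. In Section~\ref{sec:7} we
answer two further questions from \cite{HeN26} and indicate what remains open.

\vspace{3mm}
\nin{\bf Notation:}
\begin{itemize}
\item $Z_G(\cdot)$ and $\fz_\g(\cdot)$ denote centralizers, $\fz(\g)$ is the
center of $\g$, and $H_e$ is the identity component of $H$.
\item A subalgebra $\fh\subseteq\g$ is {\it compactly embedded} if $e^{\ad\fh}$
generates a relatively compact subgroup of $\Aut(\g)$.
\item $\Rad(G)$ is the connected solvable radical. We put $\bar G:=G/\Rad(G)$,
write $\bar\g$ for its Lie algebra and $g\mapsto\bar g$ for the quotient map.
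\item $\delta\gamma:=\gamma^{-1}\gamma'$ is the left logarithmic derivative of
a curve $\gamma$ in $G$.
\item Statements and section numbers quoted from \cite{HeN26} refer to its
arXiv version.
\end{itemize}

\section{Stably elliptic elements}\label{sec:2}

In this section $G$ is an arbitrary connected Lie group. We recall some
structure theory and then characterize $G^{se}$ without assuming ellipticity.

\begin{prop}\label{prop:known}
{\rm(\cite[\S\S 2.1--2.3]{HeN26}; see also \cite[\S 14.3]{HiN12},
\cite[Ch.~VII]{Ne00})}
Let $\fk\subseteq\g$ be a maximal compactly embedded subalgebra, $K$ its
integral subgroup and $K^{se}:=K\cap G^{se}$.
\begin{itemize}
\item[\rm(a)] $K$ is closed and is the direct product of a compact group $K_c$
and a vector group $V$. There are $\Ad(K)$-invariant subspaces
$E_1,E_2,E_3\subseteq\g$ such that
\[ E_1\times E_2\times E_3\times K\to G,\quad
(x_1,x_2,x_3,k)\mapsto\exp(x_1)\exp(x_2)\exp(x_3)k \]
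is a diffeomorphism.
\item[\rm(b)] $G^e$ is the union of the conjugates of $K$.
\item[\rm(c)] If $\ft\subseteq\fk$ is a Cartan subalgebra of $\g$, then every
compactly embedded subalgebra containing $\ft$ lies in $\fk$.
\item[\rm(d)] For $g\in G^e$, each of the conditions ``\,$\Fix(\Ad(g))$ is
compactly embedded'' and ``\,$Z_G(g)\subseteq G^e$'' is equivalent to
$g\in G^{se}$.
\item[\rm(e)] If $G^{se}\neq\emptyset$ and $M:=\exp(E_1)\exp(E_2)\exp(E_3)$,
then $M\times K^{se}\to G^{se}$, $(m,k)\mapsto mkm^{-1}$, is a diffeomorphism.
\end{itemize}
\end{prop}

\begin{lem}\label{lem:minors}
If $H$ is a connected Lie group and $\dim\Fix(\Ad(h))\geq d$ on a non-empty
open subset of $H$, then this inequality holds on all of $H$.
\end{lem}

\begin{proof}
The inequality means that all minors of $\Ad(h)-\one$ of size $\dim H-d+1$
vanish. These minors are analytic functions on $H$.
\end{proof}

\begin{thm}\label{thm:char}
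For an arbitrary element $g\in G$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $g\in G^{se}$.
\item[\rm(b)] $\Fix(\Ad(g))$ is compactly embedded.
\item[\rm(c)] $Z_G(g)\subseteq G^e$.
\end{itemize}
\end{thm}

\begin{proof}
Both (a) and (c) imply $g\in G^e$. By Proposition~\ref{prop:known}(d), it
suffices to derive $g\in G^e$ from (b).

Let $\fb$ be a maximal abelian subalgebra of $\Fix(\Ad(g))$, and choose
$\fk\supseteq\fb$. The group $H:=Z_G(\fb)$ contains $g$ and has the Lie algebra
$\fh=\fz_\g(\fb)$. The diffeomorphism in Proposition~\ref{prop:known}(a) is
equivariant under conjugation by $K$. It therefore identifies $H$ with the
product of a vector space and $Z_K(\fb)$. Centralizers of tori in the compact
connected group $K_c$ are connected, so $H$ is connected.

Suppose that $\fh\neq\fb$. For $x\in\fh\setminus\fb$, the operator $e^{\ad x}$
fixes $\fb+\R x$ pointwise, and $\exp(\fh\setminus\fb)$ has interior points in
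$H$. By Lemma~\ref{lem:minors}, every element of $H$ fixes a subspace of $\fh$
of dimension $\dim\fb+1$. But $\fh\cap\Fix(\Ad(g))=\fb$ by the maximality of
$\fb$. Hence $\fh=\fb$, and $g\in H=\exp\fb\subseteq G^e$.
\end{proof}

The following spectral criterion will be used in Section~\ref{sec:5}.

\begin{lem}\label{lem:spec}
Let $G$ be semisimple. If, for all $h$ in a neighborhood of $g$, the spectrum
of $\Ad(h)$ lies on the unit circle, then $g\in G^{se}$.
\end{lem}

\begin{proof}
Write the Jordan decomposition as $\Ad(g)=\phi\,e^{\ad n}$, with
$\phi\in\Aut(\g)$ semisimple and $n\in\fc:=\Fix(\phi)$ nilpotent. Then
$k:=g\exp(-n)$ is elliptic, so $\phi=\Ad(k)$ commutes with a Cartan involution
$\sigma$. Thus $\fc$ is $\sigma$-invariant and hence reductive in $\g$.

If $n\neq0$, the Jacobson--Morozov Theorem gives an $\mathfrak{sl}_2$-triple
$(h_0,n,n^-)$ in $\fc$. For $\eps>0$, the operator $\Ad(k\exp(n+\eps n^-))$ has
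the eigenvalue $e^{2\sqrt\eps}$, which contradicts the assumption. So $g=k$.

If $0\neq y\in\fc$ and $\sigma(y)=-y$, then $\ad y$ commutes with $\phi$ and has
a non-zero real eigenvalue. Then $\Ad(g\exp(\eps y))$ has an eigenvalue off the
unit circle, which is again impossible. Therefore $\fc\subseteq\Fix(\sigma)$ is
compactly embedded, and Theorem~\ref{thm:char} applies.
\end{proof}

\section{Invariant cones and causal curves}\label{sec:3}

From now on, $W\subseteq\g\neq\{0\}$ is a pointed generating
$\Ad(G)$-invariant closed convex cone. In this section we fix the root data
attached to $W$ and the causal terminology.

\subsection{The root data of a cone}

The facts in this subsection are standard (cf.\ \cite[Ch.~VII]{Ne00}); we
include the short arguments. For $x\in W^\circ$, the stabilizer of $x$ preserves
the compact set $W\cap(x-W)$, which has interior points. Hence $\fz_\g(x)$ is
compactly embedded and $\ad x$ is semisimple. In particular, $\fz_\g(x)$ contains
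a compactly embedded Cartan subalgebra $\ft$ of $\g$. We fix $\ft$ and a maximal
compactly embedded $\fk\supseteq\ft$, and put $T:=\exp\ft$. We also fix an
$\Ad(K)$-invariant scalar product on $\g$. Lengths and distances in $G$ refer to
the corresponding left invariant Riemannian metric, which is complete.

Averaging over the closures of $\Ad(T)$ and $\Ad(K)$ defines projections
\[ p_\ft\colon\g\to\ft\quad\text{and}\quad p_\fz\colon\g\to\fz(\fk). \]
Both preserve $W$ and $W^\circ$. Since $W$ is pointed, they also preserve
$W\setminus\{0\}$. Pick $z\in W^\circ\cap\fz(\fk)$. Then $\fz_\g(z)=\fk$ by
maximality, and $\g=\fk\oplus\fp$ with $\fp:=[z,\g]$. We write
$w=w_\fk+w_\fp$ for this orthogonal decomposition.

Let $\Delta_p^+$ be the set of roots $\alpha$ of $(\g_\C,\ft_\C)$ with
$i\alpha(z)>0$, and put
\[ \fp^+:=\sum_{\alpha\in\Delta_p^+}\g_\C^\alpha,\qquad
m_\alpha:=\dim\g_\C^\alpha. \]
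As a sum of eigenspaces of $\ad z$, the space $\fp^+$ is $\Ad(K)$-invariant, and
$\fp_\C=\fp^+\oplus\overline{\fp^+}$. For $x\in W^\circ\cap\ft$,
Proposition~\ref{prop:known}(c) gives $\fz_\g(x)\subseteq\fk$. So no
$\alpha\in\Delta_p^+$ vanishes on the convex set $W^\circ\cap\ft$, and therefore
\begin{equation}\label{eq:pos}
i\alpha(p_\ft(w))\geq0\quad\text{for }w\in W,\ \alpha\in\Delta_p^+.
\end{equation}
Every element of $K$ is $K$-conjugate to an element of $T$. Thus
Proposition~\ref{prop:known}(c),(d) show that
\begin{equation}\label{eq:kse}
K^{se}=\{k\in K\colon \Fix(\Ad(k))\cap\fp=\{0\}\}.
\end{equation}
This set contains $\exp(\eps z)$ for small $\eps>0$, so $G^{se}\neq\emptyset$.

\subsection{Causal curves}

\begin{defn}
(a) A curve $\gamma$ in $G$ is {\it causal} if it is locally Lipschitz and
$\delta\gamma\in W$ almost everywhere. It is {\it timelike} if it is piecewise
$C^1$ with $\delta\gamma\in W^\circ$.

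\nin(b) Let $\Omega\subseteq G$ be open and $g,h\in\Omega$. We write
$J^+_\Omega(g)$, resp., $I^+_\Omega(g)$, for the set of endpoints of causal,
resp., timelike curves in $\Omega$ starting in $g$. The sets $J^-_\Omega(g)$ and
$I^-_\Omega(g)$ are defined in the same way with $-W$, and
$J_\Omega(g,h):=J^+_\Omega(g)\cap J^-_\Omega(h)$.

\nin(c) $\Omega$ is {\it globally hyperbolic} if every closed causal curve in
$\Omega$ is constant and all sets $J_\Omega(g,h)$ are compact.

\nin(d) A smooth function $\tau\colon\Omega\to\R$ is a {\it Cauchy time
function} if $d\tau(g.w)>0$ for $g\in\Omega$ and $0\neq w\in W$, and if $\tau$
takes all real values on every causal curve that has no limit in $\Omega$ at
either end.
\end{defn}

The sets $I^\pm_\Omega(g)$ are open and non-empty. Left and right translations
preserve all these notions. In \cite{HeN26} smooth causal curves are used. By
Theorem~\ref{thm:geod} below, they define the same causal relation on $G^{se}$.

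\begin{lem}\label{lem:ray}
If $\Omega$ is globally hyperbolic, then $J_\Omega(g,h)$ contains no ray
$g\exp(\R_+w)$ with $0\neq w\in W$.
\end{lem}

\begin{proof}
Otherwise the closure of $\exp(\R_+w)$ is a compact subsemigroup of $G$, hence a
group. Then $g\exp(\R w)\subseteq J_\Omega(g,h)$. A causal curve from $g$ to
$g\exp(-w)$, followed by $g\exp(tw)$ for $-1\leq t\leq0$, is a non-constant
closed causal curve in $\Omega$.
\end{proof}

\section{The global hyperbolicity of $G^{se}$}\label{sec:4}

In this section we determine when the elliptic domains are globally hyperbolic.

\begin{thm}\label{thm:gh}
The following are equivalent:
\begin{itemize}
\item[\rm(a)] Condition \eqref{C} holds.
\item[\rm(b)] $G^{se}$, and hence every elliptic domain, is globally hyperbolic.
\item[\rm(c)] Some elliptic domain is globally hyperbolic.
\end{itemize}
In this case, the conjugation invariant function $\tau$ defined in
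\eqref{eq:tau} is a Cauchy time function on $G^{se}$.
\end{thm}

Condition \eqref{C} is void if $\fz(\g)=\{0\}$. If $G$ is simply connected, then
so is $K_c$ by Proposition~\ref{prop:known}(a). Then $K_c$ is semisimple, and
\eqref{C} holds as well.

\subsection{A time function}

The linear functional
\[ \rho(w):=\sum_{\alpha\in\Delta_p^+}m_\alpha\, i\alpha(p_\ft(w))
=i\tr\big(\ad(w_\fk)|_{\fp^+}\big) \]
is $\Ad(K)$-invariant, and it is non-negative on $W$ by \eqref{eq:pos}.

\begin{lem}\label{lem:mu}
If \eqref{C} holds, then there exist a continuous homomorphism
$\mu\colon K\to\R$ and $c>0$ such that
\[ \tfrac1\pi\rho(w)+d\mu(w_\fk)\geq c\|w\|\quad\text{for }w\in W. \]
If $W\cap\fz(\g)=\{0\}$, then we may take $\mu=0$.
\end{lem}

\begin{proof}
For any $\mu$, the left hand side is $\Ad(K)$-invariant and linear, so it
factors through $p_\fz$. It therefore suffices to make it positive on a compact
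convex base $B$ of the pointed cone $W\cap\fz(\fk)$.

If $x\in B$ and $\rho(x)=0$, then all roots vanish on $x$ by \eqref{eq:pos}. So
$\rho$ vanishes on $B$ exactly in $B_0:=B\cap\fz(\g)$. By \eqref{C}, the compact
convex set $B_0$ does not meet the Lie algebra of $K_c$. Hence there is a linear
functional on $V\cong K/K_c$ that defines a homomorphism $\mu_0\colon K\to\R$
with $d\mu_0>0$ on $B_0$. Since $B$ is compact, $\mu:=\eps\mu_0$ has the
required property for small $\eps>0$. If $B_0=\emptyset$, we take $\mu_0=0$.
\end{proof}

We assume \eqref{C} and fix $\mu$ and $c$. For $k\in K^{se}$, the eigenvalues of
the unitary operator $\Ad(k)^{-1}|_{\fp^+}$ are of the form $e^{i\theta_j(k)}$
with $0<\theta_j(k)<2\pi$, by \eqref{eq:kse}. For a real analytic function $f$
on $(0,2\pi)$, we put $f^\sharp(k):=\sum_jf(\theta_j(k))$. This is a trace in the
holomorphic functional calculus, so it is a smooth class function on $K^{se}$.
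We use
\[ f_1(\theta):=\log\theta-\log(2\pi-\theta),\qquad
f_2(\theta):=-\log\theta-\log(2\pi-\theta). \]
Note that $f_1'\geq2/\pi$ and $|f_2'|\leq f_1'$, and that $f_2$ is bounded below
and tends to $\infty$ at both ends of the interval. By
Proposition~\ref{prop:known}(e), the formulas
\begin{equation}\label{eq:tau}
\tau(mkm^{-1}):=f_1^\sharp(k)+\mu(k),\qquad\beta(mkm^{-1}):=f_2^\sharp(k)
\end{equation}
define smooth conjugation invariant functions on $G^{se}$.

\begin{lem}\label{lem:lift}
Let $\gamma$ be a causal curve in $G^{se}$. Then $\gamma=mkm^{-1}$ with locally
Lipschitz curves $m$ in $G$ and $k$ in $K^{se}$ such that
$w:=\Ad(m)^{-1}\delta\gamma\in W$ satisfies, almost everywhere,
\begin{equation}\label{eq:ode}
\delta k=w_\fk,\qquad\delta m=\big((\Ad(k)^{-1}-\one)|_\fp\big)^{-1}w_\fp,
\end{equation}
and
\begin{equation}\label{eq:steep}
(\tau\circ\gamma)'\geq\tfrac12|(\beta\circ\gamma)'|+c\|w\|.
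\end{equation}
If $\gamma(t_0)\in K$ for a given $t_0$, then we may assume that $m(t_0)=e$.
\end{lem}

\begin{proof}
Write $\gamma=m_0k_0m_0^{-1}$ according to Proposition~\ref{prop:known}(e). Let
$a$ be the curve in $K$ with $a'a^{-1}=-(\delta m_0)_\fk$ and $a(t_0)=e$. Put
$m:=m_0a$ and $k:=a^{-1}k_0a$. Then $\delta m\in\fp$, and the product rule gives
\[ w=\delta k+(\Ad(k)^{-1}-\one)\delta m. \]
This proves \eqref{eq:ode}.

Let $k_1=\exp x\in K^{se}$ with $x\in\ft$, and let $\theta_\alpha\in(0,2\pi)$ be
congruent to $i\alpha(x)$ modulo $2\pi$. The functional
$y\mapsto df^\sharp(k_1.y)$ on $\fk$ is $\Ad(T)$-invariant, so it factors through
$p_\ft$. Evaluating it on $\ft$ yields
\[ df^\sharp(k_1.y)=\sum_{\alpha\in\Delta_p^+}f'(\theta_\alpha)\,
m_\alpha\,i\alpha(p_\ft(y)). \]
At a point of differentiability, choose $u\in K$ with $uk(t)u^{-1}\in T$. We
obtain
\[ (f^\sharp\circ k)'(t)=\sum_\alpha f'(\theta_\alpha)a_\alpha
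\quad\text{with}\quad a_\alpha:=m_\alpha\,i\alpha\big(p_\ft(\Ad(u)w(t))\big). \]
Here $a_\alpha\geq0$ by \eqref{eq:pos}, and $\sum_\alpha a_\alpha=\rho(w(t))$.
Consequently $(f_1^\sharp\circ k)'$ dominates both $|(f_2^\sharp\circ k)'|$ and
$\frac2\pi\rho(w)$, and hence their mean. Now \eqref{eq:steep} follows from
Lemma~\ref{lem:mu}.
\end{proof}

\subsection{Proof of the theorem}

\begin{lem}\label{lem:length}
For $b\in\R$ and $r>0$, there is a constant $C=C(b,r)$ with the following
property. Let $\gamma$ be a causal curve in $G^{se}$ through a point
$k_0\in K^{se}$ with $\beta(k_0)\leq b$, and suppose that
$|\tau\circ\gamma-\tau(k_0)|\leq r$. Then
\[ \|\delta\gamma\|\leq C\,(\tau\circ\gamma)'\quad\text{almost everywhere}. \]
Moreover, $\gamma$ lies in a compact subset of $G^{se}$ that depends only on
$k_0$ and $r$.
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:lift} with $\gamma(t_0)=k_0$ and $m(t_0)=e$. Integrating
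\eqref{eq:steep} gives
\[ \int\|w\|\,dt\leq2r/c\quad\text{and}\quad\beta\circ\gamma\leq b+2r. \]
By the second inequality, all angles $\theta_j(k(t))$ lie in an interval
$[\eta,2\pi-\eta]$, where $\eta>0$ depends only on $b$ and $r$. So
\eqref{eq:ode} yields $\|\delta m\|\leq C_1\|w\|$ with $C_1=C_1(b,r)$. Hence $m$
stays in the compact ball of radius $2rC_1/c$ around $e$. On this ball,
$\|\Ad(\cdot)\|$ is bounded by some $C_2$. Therefore
\[ \|\delta\gamma\|=\|\Ad(m)w\|\leq C_2\|w\|\leq(C_2/c)(\tau\circ\gamma)'. \]
Finally, $k$ stays within distance $2r/c$ of $k_0$, and the spectrum of
$\Ad(k)|_{\fp^+}$ avoids a fixed open arc around $1$. These conditions define a
compact subset of $K^{se}$, and the last assertion follows from
$\gamma=mkm^{-1}$.
\end{proof}

\begin{lem}\label{lem:limit}
For $g,h\in G^{se}$, the causal curves from $g$ to $h$ in $G^{se}$ have bounded
length. Every sequence $(\gamma_n)$ of such curves, parametrized on $[0,1]$ with
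constant speed, has a subsequence converging uniformly to a causal curve
$\gamma$ in $G^{se}$, with $\delta\gamma_n\to\delta\gamma$ weakly in $L^2$.
\end{lem}

\begin{proof}
After a conjugation, $g\in K^{se}$. Since $\tau$ is monotone on causal curves,
Lemma~\ref{lem:length} shows that the curves have bounded length and lie in a
fixed compact subset of $G^{se}$. So the $\gamma_n$ are uniformly Lipschitz.
By Ascoli's Theorem and weak compactness, we may assume that
$\gamma_n\to\gamma$ uniformly and $\delta\gamma_n\to u$ weakly. Passing to the
limit in the integrated form of $\gamma_n'=\gamma_n.\delta\gamma_n$ in local
charts gives $u=\delta\gamma$. The $W$-valued functions form a closed convex,
hence weakly closed, subset of $L^2$. Thus $\gamma$ is causal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gh}]
(a) $\Rightarrow$ (b): By \eqref{eq:steep}, applied to the curves
$t\mapsto g\exp(tx)$, we have $d\tau(g.x)>0$ for $0\neq x\in W$. So closed causal
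curves in $G^{se}$ are constant. The sets $J_{G^{se}}(g,h)$ are compact by
Lemma~\ref{lem:limit}. If $\tau$ is bounded on a future or past half of a causal
curve, then Lemma~\ref{lem:length}, applied to a conjugate, shows that this half
has finite length and stays in a compact subset of $G^{se}$. It then has a limit
in $G^{se}$. Hence $\tau$ is a Cauchy time function.

\nin(b) $\Rightarrow$ (c) is trivial.

\nin(c) $\Rightarrow$ (a): Let $\Omega$ be a globally hyperbolic elliptic
domain. Suppose that $\exp(\R x)$ is relatively compact for some non-zero
$x\in W\cap\fz(\g)$. Then $\Omega\exp(\R x)=\Omega$, and there is a sequence
$t_n\to\infty$ with $\exp(t_nx)\to e$. For $g\in\Omega$ and
$h\in I^+_\Omega(g)$, we have $g\exp(t_nx)\in I^-_\Omega(h)$ for large $n$. Thus
$g\exp(\R_+x)\subseteq J_\Omega(g,h)$, contradicting Lemma~\ref{lem:ray}.
\end{proof}

\subsection{Connecting points by one-parameter groups}

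The next theorem is of Avez--Seifert type, and we follow the classical strategy
of maximizing a length functional. Related results can be found in
\cite{MN95,Mi19}. The case of the basic domain is due to \cite{He22,HeN26}.

\begin{thm}\label{thm:geod}
Assume \eqref{C}, and let $g\in G^{se}$ and $h\in J^+_{G^{se}}(g)$. Then there
is an $x\in W$ with $h=g\exp x$ and $g\exp([0,1]x)\subseteq G^{se}$. If
$h\in I^+_{G^{se}}(g)$, then $x$ can be chosen in $W^\circ$.
\end{thm}

\begin{proof}
{\bf Step 1: A length functional.} Let $W^\star$ be the dual cone and
$d:=\dim\g$. The characteristic function
$\chi(x):=\int_{W^\star}e^{-\xi(x)}\,d\xi$ on $W^\circ$ is strictly convex and
homogeneous of degree $-d$. It tends to $\infty$ at $\partial W$ and satisfies
$\chi(Ax)=|\det A|^{-1}\chi(x)$ for linear automorphisms $A$ of $W$
(\cite[\S I.3]{FK94}). As $\g=\ft+[\g,\g]$, we have $\det\Ad=1$. So
$L:=\chi^{-1/d}$, extended by $0$ on $\partial W$, is continuous,
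$\Ad(G)$-invariant and homogeneous of degree~$1$. It is concave because the set
$\{L\geq1\}=\{\chi\leq1\}$ is convex. For a causal curve, put
$\Lambda(\gamma):=\int L(\delta\gamma)\,dt$.

\nin{\bf Step 2: Maximizers.} Assume first that some causal curve from $g$ to
$h$ in $G^{se}$ has $\Lambda>0$. This holds if $h\in I^+_{G^{se}}(g)$. The
functional $u\mapsto\int_0^1L(u)\,dt$ is concave and $L^2$-continuous, hence
weakly upper semicontinuous. By Lemma~\ref{lem:limit}, $\Lambda$ attains its
maximum on the causal curves from $g$ to $h$ in $G^{se}$ at a Lipschitz curve
$\gamma\colon[0,1]\to G^{se}$. Put $u:=\delta\gamma$. Then $u(t)\in W^\circ$ on a
set of positive measure.

We apply the Pontryagin Maximum Principle (\cite[Ch.~12]{AS04}) to the system
$\gamma'=\gamma.u$, $u\in W$. It provides $\nu\in\{0,1\}$ and $\xi_0\in\g^*$, not
both zero, such that, for almost every $t$, the element $u(t)$ maximizes
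\[ \xi_t+\nu L\ \text{ on }W,\qquad\text{where }\
\xi_t:=\xi_0\circ\Ad(g^{-1}\gamma(t)). \]
Since $W$ and $L$ are invariant, $\xi_t$ is maximal at $u(t)$ on the adjoint
orbit of $u(t)$. Hence $\xi_t'=\xi_t\circ\ad u(t)=0$, and $\xi_t=\xi_0$. A
non-zero linear functional has no maximum in $W^\circ$, so $\nu=1$.

By homogeneity, the maximum of $\xi_0+L$ on $W$ is $0$. By concavity, it is
attained on a convex cone $F$, which meets $W^\circ$. On the convex set
$F\cap\{\xi_0=-1\}$ we have $\chi=1$. As $\chi$ is strictly convex, this set
consists of a single point $x_0\in W^\circ$. For $y\in F$, the element
$x_0+y\in F$ satisfies $L(x_0+y)\geq1$, so it is a multiple of $x_0$. Thus
$F=\R_+x_0$. This shows that $\gamma$ is a reparametrization of
$t\mapsto g\exp(tx)$, $0\leq t\leq1$, for some $x\in W^\circ$.

\nin{\bf Step 3: The general case.} Choose $N$ with
$h\exp([0,1/N]z)\subseteq G^{se}$. For $n\geq N$, Step~2 applies to
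$h_n:=h\exp(z/n)$. We obtain $h_n=g\exp x_n$ with $x_n\in W$ and
$g\exp([0,1]x_n)\subseteq J_{G^{se}}(g,h_N)$. These segments extend to causal
curves ending in $h_N$, so $(x_n)$ is bounded by Lemma~\ref{lem:limit}. Any
cluster point $x$ has the required properties.
\end{proof}

\section{The maximality of elliptic domains}\label{sec:5}

In this section we go in the opposite direction and derive ellipticity from
global hyperbolicity. We consider the open set
\[ G^{ss}:=\{g\in G\colon\bar g\in\bar G^{se}\}\supseteq G^{se} \]
of elements that are stably elliptic modulo the radical. If $\g$ is reductive,
then $G^{ss}=G^{se}$.

\subsection{Chronologically related points}

\begin{prop}\label{prop:quot}
If $\Omega\subseteq G$ is open and globally hyperbolic, $g\in\Omega$ and
$h\in I^+_\Omega(g)$, then $g^{-1}h\in G^{se}$.
\end{prop}

\begin{proof}
After a translation, $g=e$. Put $H:=Z_G(h)_e$, and let $\gamma$ be a causal
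curve from $e$ to $h$ in $\Omega$. For $a\in H$, the curve $a\gamma a^{-1}$ is
also causal from $e$ to $h$. It lies in the open set $\Omega$ if and only if it
lies in the compact set $J_\Omega(e,h)$. So the set of those $a\in H$ for which
this happens is open and closed, and hence equal to $H$.

As $I^-_\Omega(h)$ is an open neighborhood of $e$, the set
\[ O:=\{y\in W^\circ\colon\exp([0,1]y)\subseteq I^-_\Omega(h)\} \]
is open and non-empty. For $y\in O$, the segment $\exp([0,1]y)$ extends to a
causal curve from $e$ to $h$ in $\Omega$. Therefore
\[ \exp([0,1]\Ad(a)y)\subseteq J_\Omega(e,h)\quad\text{for all }a\in H. \]
If $\|\Ad(a_n)y\|\to\infty$, then a cluster point $w$ of the normalized vectors
satisfies $\exp(\R_+w)\subseteq J_\Omega(e,h)$. This contradicts
Lemma~\ref{lem:ray}. So all $y\in O$ have bounded orbits, and the group $\Ad(H)$
is bounded. This means that its Lie algebra $\ad\Fix(\Ad(h))$ generates a
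relatively compact group. Thus $\Fix(\Ad(h))$ is compactly embedded, and
$h\in G^{se}$ by Theorem~\ref{thm:char}.
\end{proof}

For groups of tube type, the basic domain is described in
\cite[\S 5.4]{HeN26} by compactness of intervals for a global order on $G$ (see
also \cite{He22}). The following counterpart does not require such an order. Let
\[ D:=\{x\in W^\circ\colon\exp(tx)\in G^{se}\text{ for }0<t\leq1\}. \]
By \eqref{eq:kse}, $D$ consists of the conjugates of those $x\in W^\circ\cap\ft$
with $i\alpha(x)<2\pi$ for all $\alpha\in\Delta_p^+$. For a simple hermitian
group with its maximal cone, $\exp D$ is the basic domain $G^{se}(0)$.

\begin{cor}
Assume \eqref{C}. Then $s\in\exp D$ if and only if some timelike curve from $e$
to $s$ has a globally hyperbolic open neighborhood.
\end{cor}

\begin{proof}
If $s=\exp x$ with $x\in D$, then $\exp([0,1]x)$ lies in $\exp(-\eps x)G^{se}$
for small $\eps>0$. This set is globally hyperbolic by Theorem~\ref{thm:gh}.

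Conversely, let $\gamma$ be a timelike curve from $e$ to $s$ in a globally
hyperbolic set $\Omega$, and pick $a\in I^-_\Omega(e)$. By
Proposition~\ref{prop:quot}, $\gamma$ lies in $aG^{se}$. By
Theorem~\ref{thm:geod}, $s=\exp x$ with $x\in W^\circ$ and
$\exp([0,1]x)\subseteq aG^{se}$. Proposition~\ref{prop:quot}, applied to
$aG^{se}$, now shows that $x\in D$.
\end{proof}

\begin{lem}\label{lem:trace}
Let $\Omega\subseteq G$ be open and globally hyperbolic, $g\in\Omega$, and let
$H\subseteq\bar G$ be a subgroup. Suppose that the image of $I^+_\Omega(g)$ in
$\bar G$ contains a non-empty open subset invariant under conjugation by $H$.
Then $\Ad(H)$ is relatively compact in $\Aut(\bar\g)$.
\end{lem}

\begin{proof}
Let $\mathcal A\subseteq\End(\bar\g)$ be the linear span of $\Ad(\bar G)$. This
associative algebra is semisimple because $\bar\g$ is a semisimple
$\bar G$-module. So the form $\tr(AB)$ is non-degenerate on $\mathcal A$. By
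analyticity, $\mathcal A$ is spanned by $\Ad(O)$ for every non-empty open subset
$O\subseteq\bar G$.

Choose $a_1,\ldots,a_N\in I^-_\Omega(g)$ such that the operators
$\Ad(\bar a_j)^{-1}$ form a basis of $\mathcal A$. For $h\in I^+_\Omega(g)$, the
elements $a_j^{-1}h$ are elliptic by Proposition~\ref{prop:quot}. Hence
\[ \big|\tr\big(\Ad(\bar a_j)^{-1}\Ad(\bar h)\big)\big|\leq\dim\bar\g
\quad\text{for }j=1,\ldots,N. \]
It follows that $\{\Ad(\bar h)\colon h\in I^+_\Omega(g)\}$ is bounded in
$\mathcal A$. By assumption, this set contains a spanning subset that is
invariant under conjugation by $\Ad(H)$. So all orbits of this action on
$\mathcal A$ are bounded. Since $\mathcal A$ contains $\ad\bar\g\cong\bar\g$,
the group $\Ad(H)$ is bounded.
\end{proof}

\subsection{Invariant subsets and maximality}

\begin{thm}\label{thm:largest}
Every conjugation invariant globally hyperbolic open subset
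$\Omega\subseteq G$ is contained in $G^{ss}$. In particular, if $\g$ is
reductive and \eqref{C} holds, then $G^{se}$ is the largest such subset.
\end{thm}

\begin{proof}
Let $g\in\Omega$. The open set $I^+_\Omega(g)$ is invariant under conjugation by
$Z_G(g)$. By Lemma~\ref{lem:trace}, the image of $\Fix(\Ad(g))$ in $\bar\g$ is
compactly embedded. In the reductive case, Theorem~\ref{thm:char} now gives
$g\in G^{se}$. In general this image may be smaller than $\Fix(\Ad(\bar g))$, so
we pass to generic elements.

Put $\ell:=\dim\ft$. Every element of the open set $G^{se}$ is conjugate to an
element of $T$. So $\dim\Fix(\Ad(g))\geq\ell$ on all of $G$ by
Lemma~\ref{lem:minors}. Let $G'$ be the set on which the coefficient of
$\lambda^\ell$ in $\det((\lambda+1)\one-\Ad(g))$ does not vanish. It contains
generic elements of $T$, so it is dense by analyticity. For $g\in G'$, the
generalized $1$-eigenspace of $\Ad(g)$ has dimension $\ell$ and therefore equals
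$\Fix(\Ad(g))$. Its image in $\bar\g$ is the generalized $1$-eigenspace of
$\Ad(\bar g)$, which contains $\Fix(\Ad(\bar g))$.

By Theorem~\ref{thm:char}, $\bar g$ is thus elliptic for $g\in\Omega\cap G'$. By
density, the spectrum of $\Ad(\bar g)$ lies on the unit circle for all
$g\in\Omega$. The image of $\Omega$ in $\bar G$ is open, so
Lemma~\ref{lem:spec} gives $\Omega\subseteq G^{ss}$. The last assertion follows
with Theorem~\ref{thm:gh}.
\end{proof}

\begin{thm}\label{thm:max}
Suppose that $G^{se}=G^{ss}$, for instance that $\g$ is reductive. If a
connected globally hyperbolic open subset $\Omega\subseteq G$ contains an
elliptic domain $\Omega_0$, then $\Omega=\Omega_0$.
\end{thm}

\begin{proof}
Suppose that $\Omega\neq\Omega_0$. As $\Omega$ is connected and the sets
$I^\pm_\Omega(g)$ are open, any two points of $\Omega$ are joined by a chain of
timelike curves in $\Omega$, each traversed in one of the two directions. Follow
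such a chain from $\Omega_0$ to $\Omega\setminus\Omega_0$, and let $g$ be its
first point outside $\Omega_0$. Then $g\in\Omega\cap\partial\Omega_0$, so
$g\notin G^{se}$. Replacing $W$ by $-W$ if necessary, we obtain a timelike curve
$\gamma\colon[0,1]\to G$ with
\[ \gamma(0)=g\quad\text{and}\quad\gamma((0,1])\subseteq\Omega_0. \]
The endpoints of all such curves form a non-empty open subset
$O\subseteq I^+_\Omega(g)$.

The component $\Omega_0$ is invariant under conjugation. It is also invariant
under multiplication by $\Rad(G)$, because $G^{se}=G^{ss}$. Let $a\in G$ be such
that $\bar a$ commutes with $\bar g$, and write $aga^{-1}=gr$ with
$r\in\Rad(G)$. If $\gamma$ is a curve as above, then so is $a\gamma a^{-1}r^{-1}$.
Hence the image of $O$ in $\bar G$ is invariant under conjugation by
$Z_{\bar G}(\bar g)$. By Lemma~\ref{lem:trace}, $\Fix(\Ad(\bar g))$ is compactly
embedded. Theorem~\ref{thm:char} then yields $g\in G^{ss}=G^{se}$, a
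contradiction.
\end{proof}

\begin{ex}
(a) In $\Sp_{2n}(\R)$, consider the cone of positive semidefinite Hamiltonians.
A matrix is strongly stable if and only if it has a conjugation invariant
globally hyperbolic neighborhood. Each of the $2^n$ domains of strong stability
is a maximal connected globally hyperbolic open subset.

\nin(b) The Lie algebra of the Jacobi group
$G=\mathrm{Heis}(\R^{2n})\rtimes\Sp_{2n}(\R)$, with the simply connected
Heisenberg group, consists of the polynomials of degree at most $2$. The
non-negative ones form an invariant cone satisfying \eqref{C}. Strongly stable
matrices do not have the eigenvalue $1$ on $\R^{2n}$, which implies
$G^{se}=G^{ss}$. So $G^{se}$ is again the largest conjugation invariant globally
hyperbolic open subset, and its components are maximal.
\end{ex}

\section{Invariant neighborhoods in general groups}\label{sec:6}

In this section we show that the set $G^{ss}$ in Theorem~\ref{thm:largest}
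cannot be replaced by a smaller one. We begin with an example in which it is
larger than $G^{se}$.

\begin{ex}\label{ex:osc}
Let $\g=\R\zeta\oplus\C^2\oplus\R d$ be the oscillator algebra with $\zeta$
central and
\[ [d,(v_1,v_2)]=(2iv_1,3iv_2),\qquad
[v,v']=\mathrm{Re}\langle[d,v],v'\rangle\,\zeta. \]
It carries an invariant Lorentzian form for which $\zeta$ is isotropic. Let $W$
be the Lorentzian cone containing $\zeta$, and let $G$ be simply connected. If
$u\colon G\to\R$ is the homomorphism given by the $d$-coordinate, then
\[ G^{se}=\{g\colon u(g)\notin\pi\Z\cup\tfrac{2\pi}3\Z\},\qquad G^{ss}=G. \]
Every slab $\{u_0<u<u_0+\frac{2\pi}3\}$ is conjugation invariant. It is a
translate of an elliptic domain, and hence globally hyperbolic. So $G^{se}$ is
not the largest invariant globally hyperbolic open subset, and the elliptic
domain $\{\frac{2\pi}3<u<\pi\}$ is not maximal.
\end{ex}

We now pass to a reductive quotient that still carries a pointed cone. Let
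\[ W':=\{x\in\g\colon i\alpha(p_\ft(\Ad(g)x))\geq0
\text{ for all }g\in G,\ \alpha\in\Delta_p^+\}. \]
This is a closed convex invariant cone, and it contains $W$ by \eqref{eq:pos}.
Its edge $\fa:=W'\cap-W'$ is an ideal. We write $A$ for the integral subgroup of
$\fa$.

\begin{lem}\label{lem:sat}
The Lie algebra $\g/\fa$ is reductive, and $G^{se}A=G^{se}$.
\end{lem}

\begin{proof}
Let $\fn$ be the nilradical and $N$ its integral subgroup. For
$x\in\fn\cap\fk$, the operator $\ad x$ is both nilpotent and semisimple, so
$\fn\cap\fk=\fz(\g)$. Thus $p_\ft(\fn)\subseteq\fz(\g)$, which implies
$\fn\subseteq\fa$. As $\g/\fn$ is reductive, so is $\g/\fa$.

All roots in $\Delta_p^+$ vanish on $\fa\cap\ft$. Every element of $\fa\cap\fk$
is $K$-conjugate to an element of $\fa\cap\ft$, so $[\fa\cap\fk,\fp]=\{0\}$. An
ideal of the reductive Lie algebra $(\g/\fn)_\C$ that meets a root space contains
the corresponding coroot. Therefore no root in $\pm\Delta_p^+$ occurs in
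$(\fa/\fn)_\C$, i.e., $\fa\cap\fp\subseteq\fn$. We conclude that $A=K_0N$, where
$K_0\subseteq K$ is the integral subgroup of $\fa\cap\fk$. As $K_0$ acts
trivially on $\fp$, \eqref{eq:kse} gives $K^{se}K_0=K^{se}$.

Since $A$ is normal, it remains to show that $kN\subseteq G^{se}$ for
$k\in K^{se}$. Let $\fn_j$ be the sum of $\fz(\g)$ and the $j$-th term of the
lower central series of $\fn$. For $x,y\in\fn_j$, the Baker--Campbell--Hausdorff
formula gives
\[ \exp(y)\,k\exp(x)\exp(-y)=k\exp\big(x+(\Ad(k)^{-1}-\one)y+x'\big)
\quad\text{with }x'\in\fn_{j+1}. \]
By \eqref{eq:kse}, $\Ad(k)^{-1}-\one$ is invertible on $\fn_j/\fz(\g)$. So we can
choose $y$ such that the right hand side lies in $k\exp(\fn_{j+1})$. By
induction, every element of $kN$ is conjugate to an element of
$k\exp(\fz(\g))\subseteq G^{se}$.
\end{proof}

\begin{thm}\label{thm:nbhd}
Let $G$ be simply connected. An element $g\in G$ has a conjugation invariant
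globally hyperbolic open neighborhood if and only if $g\in G^{ss}$. In
particular, $G^{se}$ is the largest conjugation invariant globally hyperbolic
open subset if and only if $G^{se}=G^{ss}$.
\end{thm}

\begin{proof}
By Theorems~\ref{thm:gh} and~\ref{thm:largest}, we only have to construct a
neighborhood of a given $g\in G^{ss}$. As $G$ is simply connected, $A$ is closed
and $\hat G:=G/A$ is simply connected. Let $q\colon G\to\hat G$ be the quotient
map. By Lemma~\ref{lem:sat}, the open conjugation invariant set
$U:=q(G^{se})$ satisfies $q^{-1}(U)=G^{se}$. If $\hat G$ is trivial, then
$G=G^{se}$ and we are done.

Otherwise $W'/\fa$ is a pointed generating invariant cone in $\g/\fa$, and $q$
maps causal curves to causal curves. The commutator algebra of the reductive Lie
algebra $\g/\fa$ is a quotient of $\bar\g$. Hence $\hat g:=q(g)\in\hat G^{se}$.

\nin{\bf Step 1: A neighborhood with small intervals.} Let $\tau$ and $\beta$
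be the functions \eqref{eq:tau} for $\hat G$. For $0<\eps\leq1$, put
\[ \hat\Omega:=\big\{a\in\hat G^{se}\colon|\tau(a)-\tau(\hat g)|
+\tfrac12|\beta(a)-\beta(\hat g)|<\eps\big\}. \]
This is the set on which both functions $\tau\pm\frac12\beta$ differ by less than
$\eps$ from their values at $\hat g$. They are monotone by \eqref{eq:steep}. So
every causal curve in $\hat G^{se}$ with endpoints in $\hat\Omega$ stays in
$\hat\Omega$. By Theorem~\ref{thm:gh}, the conjugation invariant open set
$\hat\Omega$ is globally hyperbolic.

Let $C:=C(\beta(\hat g)+2,2)$ be the constant of Lemma~\ref{lem:length} for
$\hat G$. Fix $u\in U$, and choose $\eps$ so small that the closed ball of radius
$2C\eps$ around $e$ lies in $u^{-1}U$. Write $a\in\hat\Omega$ as $mkm^{-1}$, with
$k$ in the subgroup of $\hat G$ that plays the role of $K$. By
Lemma~\ref{lem:length}, causal curves in $\hat\Omega$ starting in $k$ have length
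at most $2C\eps$. Therefore
\begin{equation}\label{eq:small}
J^+_{\hat\Omega}(a)\subseteq mku^{-1}Um^{-1}=(mku^{-1}m^{-1})U.
\end{equation}

\nin{\bf Step 2: Lifting.} The set $\Omega:=q^{-1}(\hat\Omega)$ is a conjugation
invariant open neighborhood of $g$. For $g_1,g_2\in\Omega$, consider the closed
subset
\[ Y:=q^{-1}\big(J_{\hat\Omega}(q(g_1),q(g_2))\big)\subseteq\Omega \]
of $G$. By \eqref{eq:small}, $Y\subseteq hG^{se}$ for some $h\in G$. So the
causal curves from $g_1$ to $g_2$ in $\Omega$ are exactly those causal curves
from $g_1$ to $g_2$ in $hG^{se}$ that lie in $Y$. Since $Y$ is closed, their
union $J_\Omega(g_1,g_2)$ is compact by Lemma~\ref{lem:limit}. For $g_1=g_2$ they
are constant by Theorem~\ref{thm:gh}. Hence $\Omega$ is globally hyperbolic.
\end{proof}

Some assumption on the center is needed in Theorem~\ref{thm:nbhd}. In the
quotient of the group from Example~\ref{ex:osc} by $\exp(\Z\zeta)$, the conjugacy
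class of $\exp v$ for $0\neq v\in\C^2$ contains the closed causal curve
$\exp(v+\R\zeta)$. So $e$ has no invariant globally hyperbolic neighborhood.

\section{Perspectives}\label{sec:7}

For a simply connected group of tube type with its maximal cone, let $S_W$ be
the closed subsemigroup generated by $\exp W$. It is asked in
\cite[\S 7]{HeN26} whether $\partial S_W=\exp(\partial W)$, and whether the
intervals $S_W\cap sS_W^{-1}$ are compact for $s\in\partial S_W$. Both answers
are negative.

\begin{ex}
Let $G$ be the universal covering of $\Sp_4(\R)$, and normalize $z$ such that
$\ad z$ has the eigenvalues $0,\pm i$. A splitting of $\R^4$ into two symplectic
planes gives commuting subalgebras $\fs_1,\fs_2\cong\mathfrak{sl}_2(\R)$ and
$z=z_1+z_2$ with conjugate elements $z_j\in W\cap\fs_j$. The element
$s:=\exp(2\pi z_1)\in S_W$ centralizes $\fs_1$, so it is not stably elliptic. By
\cite[\S 5.4]{HeN26},
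\[ S_W^\circ\cap\exp(2\pi z)(S_W^\circ)^{-1}=G^{se}(0). \]
If $s\in S_W^\circ$, then also its conjugate $\exp(2\pi z_2)$ lies in
$S_W^\circ$, and $s$ belongs to the left hand side. Hence $s\in\partial S_W$.

Let $0\neq n\in W\cap\fs_1$ be nilpotent. For $t>0$, the element $tn$ is a limit
of conjugates of $\eps z_1$ under $e^{\ad\fs_1}$ with $\eps\to0$. So
$s\exp(-tn)$ is a limit of conjugates of $\exp((2\pi-\eps)z_1)$ and lies in
$S_W$. Thus $S_W\cap sS_W^{-1}$ contains $\exp(\R_+n)$ and is not compact.

Moreover, $s\exp(-n)\in\partial S_W$, because $S_W^\circ$ is a semigroup ideal
that does not contain $s$. The image of $s\exp(-n)$ in $\Sp_4(\R)$ has exactly
one Jordan block for the eigenvalue $-1$. It therefore has no real logarithm, and
$s\exp(-n)\notin\exp(\g)$.
\end{ex}

Our results leave the following questions open.

\begin{prob}
If $G^{se}\neq G^{ss}$, which elliptic domains are maximal among the connected
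globally hyperbolic open subsets? By Example~\ref{ex:osc}, some may fail to be.
\end{prob}

\begin{prob}
Does Theorem~\ref{thm:nbhd} remain true if simple connectedness is replaced by
condition \eqref{C}? By Theorems~\ref{thm:gh} and~\ref{thm:largest}, it does
whenever $G^{se}=G^{ss}$.
\end{prob}

\end{document}
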